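\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=teal,linkcolor=blue]{hyperref}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\title[A short proof of rough similarity]{A short proof of the rough similarity of left-invariant Riemannian metrics on Heintze and Sol-type groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
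Le Donne, Pallier and Xie proved that on a Heintze group or a Sol-type group, any two left-invariant Riemannian distances are proportional up to a bounded error. We give a short proof that treats both classes at once. It uses no hyperbolic geometry, and rests on one inequality for Lipschitz functions on a circle. The argument also yields their distance formula for Sol-type groups, and it extends to geometric actions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Main results}
This paper is about simply connected solvable Lie groups $G$ with Lie algebra
\begin{equation}\label{eq:class}
\mathfrak g=(\mathfrak n_+\times\mathfrak n_-)\rtimes_D\R .
\end{equation}
Here $\mathfrak n_+$ and $\mathfrak n_-$ are nilpotent, the derivation $D$ preserves both, and its eigenvalues have positive real part on $\mathfrak n_+$ and negative real part on $\mathfrak n_-$. Two classes arise in this way:
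\begin{itemize}
\item the \emph{Heintze groups}, for which $\mathfrak n_-=0$;
\item the \emph{Sol-type groups}, for which both factors are nonzero, as in the group SOL.
\end{itemize}
The identity map $(G,d_1)\to(G,d_2)$ is a \emph{rough similarity} if $d_2-\sigma d_1$ is bounded on $G\times G$ for some $\sigma>0$. We give a new proof of the two main theorems of \cite{LPX}.

\begin{theoremintro}[Le Donne--Pallier--Xie]\label{th:heintze}
For any two left-invariant Riemannian distances $d_1,d_2$ on a Heintze group $S$, the identity $(S,d_1)\to(S,d_2)$ is a rough similarity.
\end{theoremintro}

\begin{theoremintro}[Le Donne--Pallier--Xie]\label{th:sol}
For any two left-invariant Riemannian distances $d_1,d_2$ on a Sol-type group $G$, the identity $(G,d_1)\to(G,d_2)$ is a rough similarity.
\end{theoremintro}

The proof goes as follows. After rescaling the metrics, take a geodesic of length $L$ for the first one. Its projection to $\R$, called its height, determines two levels $a$ and $b$. We push all of its motion in the $\mathfrak n_-$ directions down to level $a$, and all of its motion in the $\mathfrak n_+$ directions up to level $b$. Both then have bounded length. The levels are chosen so that visiting them along vertical lines of the \emph{second} metric costs exactly $L$.

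Besides elementary Lie theory, we only use the existence of minimizing geodesics. The same construction gives the distance formula of \cite{LPX} (Corollary~\ref{cor:formula}). A discrete version of it applies to geometric actions (Theorem~\ref{th:actions}), about which three questions are asked in \cite[\S6.3]{LPX}.

\subsection{Some context}

\subsubsection{Earlier proofs}
We follow the numbering of the arXiv version of \cite{LPX}. There, Theorem~\ref{th:heintze} is deduced from the Gromov hyperbolicity of Heintze groups and the Morse lemma. Theorem~\ref{th:sol} is deduced from a formula for the distance up to bounded error. The main work is to show that every geodesic nearly reaches two heights determined by its endpoints \cite[Lemma~4.6]{LPX}. This takes two estimates for paths avoiding a horoball, followed by an analysis of three cases with further subcases. A separate argument matches the vertical geodesics of the two metrics \cite[Lemmas~3.2 and~4.4]{LPX}.

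Ferragut \cite{F} proved the analogous distance formula for horospherical products of Gromov hyperbolic Busemann spaces. As noted in \cite[Remark~4.3]{LPX}, this corresponds to metrics with $\mathfrak n_+\perp\mathfrak n_-$. Levitin \cite{L} generalized Theorem~\ref{th:sol} to perpendicularly split metrics in higher rank. He modifies the $\R^k$-coordinate of a geodesic by curve surgery until it visits prescribed half-spaces, and he uses negative curvature to match the splittings of the two metrics. For negatively curved Heintze spaces, a recent proof of the distance estimate by thin quadrilaterals is in \cite[\S2.2]{DN}.

\subsubsection{Borrowed ideas and differences}
Our comparison paths have three vertical pieces joined by two short horizontal ones. This shape is that of \cite[Corollary~4.2]{LPX} and \cite{F}, and it goes back to Diestel--Leader graphs \cite{Be}. Like Levitin, we work with the height of a geodesic and do not prove that the geodesic itself reaches any given level. Bounding horizontal displacement in terms of the heights visited is also a familiar device. See Kopczy\'nski's estimate for SOL in \cite[\S2.8]{S}, or \cite[Lemma~3.1]{Fu} for Baumslag--Solitar groups.

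The simplification comes from two choices. First, the levels are read off the path, by the explicit formula \eqref{eq:ab}, rather than off its endpoints. This removes the horoball estimates and the case analysis. Second, a geodesic of one metric is written directly in coordinates adapted to the other. This removes the need to match vertical geodesics, and with it the Morse lemma.

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} contains the inequality on the circle and sets up coordinates. Theorems~\ref{th:heintze} and~\ref{th:sol} are proved together in Section~\ref{sec:main}. The last two sections are complements, on which that proof does not depend. Section~\ref{sec:formula} recovers the distance formula, and Section~\ref{sec:scope} treats geometric actions and describes the limits of the method.

\section{Preliminary}\label{sec:prelim}

\subsection{Notation}
Up to the end of Section~\ref{sec:formula}, $G=(N_+\times N_-)\rtimes\R$ is the simply connected group with Lie algebra \eqref{eq:class}. Either of $N_+$, $N_-$ may be trivial. The identity element is $1$. For a smooth path $\gamma$ in $G$, we write $\gamma^{-1}\gamma'\in\mathfrak g$ for its velocity, left-translated to $1$. The product rule reads
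\begin{equation}\label{eq:product}
(\alpha\beta)^{-1}(\alpha\beta)'=\Ad_{\beta^{-1}}(\alpha^{-1}\alpha')+\beta^{-1}\beta' .
\end{equation}

\subsection{Lipschitz functions on a circle}

\begin{lemma}\label{lem:circle}
Let $L>0$, and let $f\colon[0,L]\to\R$ be $1$-Lipschitz with $f(0)=0$ and $f(L)=t\ge0$. There are numbers $a,b$ such that $a\le f\le b$, $\ 2(b-a)-t=L$, and for all $\lambda>0$,
\[
\int_0^L e^{-\lambda(b-f(s))}\,ds\le\frac4\lambda,
\qquad
\int_0^L e^{-\lambda(f(s)-a)}\,ds\le\frac4\lambda .
\]
\end{lemma}

\begin{proof}
Put $\ell=L+t$ and extend $f$ by $f(s)=\ell-s$ on $[L,\ell]$. Then $f$ is a function on the circle $\R/\ell\Z$, and it is $1$-Lipschitz for the arc distance $\delta$. Let $m$ and $M$ be its minimum and maximum, and set
\begin{equation}\label{eq:ab}
a=\frac{m+M}2-\frac\ell4,\qquad b=\frac{m+M}2+\frac\ell4 .
\end{equation}
Then $2(b-a)-t=L$. Let $z$ be the antipode of a point where $f=m$. Every $s$ lies at distance $\ell/2-\delta(s,z)$ from that point, so
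\[
f(s)\le m+\frac\ell2-\delta(s,z).
\]
Averaging this with $f(s)\le M$ gives $b-f(s)\ge\delta(s,z)/2$. Hence $f\le b$, and the first integral is at most $2\int_0^\infty e^{-\lambda r/2}\,dr=4/\lambda$. The same argument for the function $-f$ on the circle gives $f\ge a$ and the second bound.
\end{proof}

\subsection{Height}
The \emph{height} is the homomorphism $h\colon G\to\R$ given by projection to the last factor. Call a left-invariant Riemannian metric $g$ \emph{normalized} if the linear form $dh\colon\mathfrak g\to\R$ has norm $1$. Every left-invariant Riemannian metric has a normalized constant multiple.

Let $g$ be normalized, with distance $d$. Then $h$ is $1$-Lipschitz, and there is a unique unit vector $T\in\mathfrak g$ with $dh(T)=1$. We call $c(t)=\exp(tT)$ the \emph{vertical subgroup} of $g$. It has unit speed and $h(c(t))=t$, so
\begin{equation}\label{eq:vertical}
d(1,c(t))=|t| .
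\end{equation}
Since $x\,c(-h(x))\in\ker h=N_+\times N_-$, each $x\in G$ is uniquely a product $n_+n_-c(t)$ with $n_\pm\in N_\pm$, and the factors depend smoothly on $x$.

\begin{lemma}\label{lem:contraction}
There are $A,\lambda>0$ such that for all $r\ge0$ and $V_\pm\in\mathfrak n_\pm$,
\[
|\Ad_{c(-r)}V_+|_g\le Ae^{-\lambda r}|V_+|_g,
\qquad
|\Ad_{c(r)}V_-|_g\le Ae^{-\lambda r}|V_-|_g .
\]
\end{lemma}

\begin{proof}
On the ideal $\mathfrak n_\pm$, the derivations $\ad_T$ and $D$ differ by an inner derivation of $\mathfrak n_\pm$. They therefore induce the same maps on the successive quotients of its lower central series, and so have the same eigenvalues. As $\Ad_{c(r)}=e^{r\ad_T}$, the Jordan form gives the estimates, for any $\lambda>0$ smaller than the absolute values of the real parts of these eigenvalues.
\end{proof}

\section{Left-invariant Riemannian metrics on Heintze and Sol-type groups}\label{sec:main}

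\subsection{A factorization and the proof of Theorems~\ref{th:heintze} and~\ref{th:sol}}
Both theorems follow from the next statement, which is illustrated in Figure~\ref{fig:heights} and proved in \S\ref{subsec:proof}.

\begin{proposition}\label{prop:factor}
Let $g_1,g_2$ be normalized metrics on $G$ with distances $d_1,d_2$, and let $c$ be the vertical subgroup of $g_2$. There is $R\ge0$ such that every $x\in G$ of height $t\ge0$ can be written
\begin{equation}\label{eq:factor}
x=c(a)\;u_-\;c(b-a)\;u_+\;c(t-b),
\end{equation}
where
\begin{enumerate}
\item $a\le0\le t\le b$ and $2(b-a)-t=d_1(1,x)$;
\item $u_\pm\in N_\pm$ is joined to $1$ by a path in $N_\pm$ of $g_2$-length at most $R$.
\end{enumerate}
\end{proposition}

\begin{figure}[ht]
\begin{tikzpicture}[x=0.6cm,y=0.5cm]
\draw[->] (0,0) -- (11,0) node[right] {$s$};
\draw[->] (0,-2.8) -- (0,4.6) node[above] {$h$};
\draw[dashed] (10,3.75) -- (0,3.75) node[left] {$b$};
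\draw[dashed] (10,-2.25) -- (0,-2.25) node[left] {$a$};
\draw[dotted] (10,2) -- (0,2) node[left] {$t$};
\draw[dotted] (10,2) -- (10,0) node[below] {$L$};
\draw (0,0) node[left] {$0$} -- (2,1.5) -- (5,-1) -- (9,2.5) -- (10,2);
\draw (8,0.9) node {$f$};
\draw[line width=1.3pt] (0,0) -- (2.25,-2.25) -- (8.25,3.75) -- (10,2);
\fill (2.25,-2.25) circle (2.2pt) node[below] {$u_-$};
\fill (8.25,3.75) circle (2.2pt) node[above] {$u_+$};
\end{tikzpicture}
\caption{A height function $f$ (thin) and the heights of the three vertical pieces in \eqref{eq:factor} (thick). The lengths of these pieces add up to $L$.}
\label{fig:heights}
\end{figure}

\begin{proof}[Proof of Theorems~\ref{th:heintze} and~\ref{th:sol} assuming Proposition~\ref{prop:factor}]
Rescale both metrics so that they are normalized. Let $p,q\in G$, labelled so that $h(p)\le h(q)$, and factor $x=p^{-1}q$ as in \eqref{eq:factor}. By left invariance, the triangle inequality and \eqref{eq:vertical},
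\[
d_2(p,q)=d_2(1,x)\le(-a)+R+(b-a)+R+(b-t)=d_1(p,q)+2R .
\]
Exchanging the two metrics, we conclude that $d_2-d_1$ is bounded.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:factor}}\label{subsec:proof}
Let $T$, $A$, $\lambda$ be associated with $g_2$ as in Section~\ref{sec:prelim}. Choose $K$ so that the $\mathfrak n_\pm$-components of every $g_1$-unit vector in $\mathfrak g=\mathfrak n_+\oplus\mathfrak n_-\oplus\R T$ have $g_2$-norm at most $K$. We show that $R=4AK/\lambda$ works.

The case $x=1$ is trivial, so let $L=d_1(1,x)>0$. Left-invariant metrics are complete, so there is a unit speed $g_1$-geodesic $\gamma\colon[0,L]\to G$ from $1$ to $x$. Write
\[
\gamma(s)=n_+(s)\,n_-(s)\,c(f(s)),\qquad n_\pm(s)\in N_\pm .
\]
The function $f=h\circ\gamma$ is $1$-Lipschitz because $g_1$ is normalized. Let $a,b$ be given by Lemma~\ref{lem:circle}. They satisfy (1).

Since $N_+$ and $N_-$ commute, \eqref{eq:product} gives
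\[
\gamma^{-1}\gamma'=V_++V_-+f'\,T,
\qquad\text{where }V_\pm=\Ad_{c(-f)}(n_\pm^{-1}n_\pm')\in\mathfrak n_\pm .
\]
Thus $|V_\pm|_{g_2}\le K$. Consider the paths
\[
w_+(s)=c(-b)\,n_+(s)\,c(b)\in N_+,
\qquad
w_-(s)=c(-a)\,n_-(s)\,c(a)\in N_- .
\]
Both start at $1$, and their velocities are
\[
w_+^{-1}w_+'=\Ad_{c(f-b)}V_+,\qquad w_-^{-1}w_-'=\Ad_{c(f-a)}V_- .
\]
As $a\le f\le b$, Lemma~\ref{lem:contraction} bounds their $g_2$-speeds by $AKe^{-\lambda(b-f)}$ and $AKe^{-\lambda(f-a)}$ respectively. By Lemma~\ref{lem:circle}, each path has $g_2$-length at most $R$. So $u_\pm=w_\pm(L)$ satisfy (2). Finally,
\[
x=n_-(L)\,n_+(L)\,c(t)=c(a)u_-c(-a)\cdot c(b)u_+c(-b)\cdot c(t),
\]
which is \eqref{eq:factor}. This completes the proof of the proposition, and of Theorems~\ref{th:heintze} and~\ref{th:sol}. \qed

\section{Recovering the distance formula}\label{sec:formula}

In \cite[\S5]{LPX}, rigidity theorems from the literature are reformulated by means of Theorems~\ref{th:heintze} and~\ref{th:sol} and of the distance formula \cite[Theorem~4.1]{LPX}. We have not needed that formula, but it follows from Proposition~\ref{prop:factor} as well.

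Let $g$ be a normalized metric with distance $d$ and vertical subgroup $c$. Put $S_\pm=N_\pm c(\R)$, and let $d_\pm$ be the distance of the Riemannian metric induced on $S_\pm$. Define homomorphisms $\pi_\pm\colon G\to S_\pm$ by $\pi_\pm(n_+n_-c(t))=n_\pm c(t)$, and set
\[
\rho(p,q)=d_+(\pi_+p,\pi_+q)+d_-(\pi_-p,\pi_-q)-|h(p)-h(q)| .
\]

\begin{corollary}[Le Donne--Pallier--Xie]\label{cor:formula}
The function $d-\rho$ is bounded on $G\times G$.
\end{corollary}

\begin{proof}
Both functions are symmetric and left-invariant, so it suffices to consider pairs $(1,x)$ with $t=h(x)\ge0$. The groups $S_\pm$ are of the form \eqref{eq:class}, and their metrics are normalized with vertical subgroup $c$. Let $R$ be a constant for Proposition~\ref{prop:factor}, with $g_1=g_2=g$, that is valid in $G$, $S_+$ and $S_-$.

Projecting \eqref{eq:factor} gives
\begin{equation}\label{eq:projections}
\pi_+x=c(b)\,u_+\,c(t-b),\qquad \pi_-x=c(a)\,u_-\,c(t-a).
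\end{equation}
Hence $\rho(1,x)\le(2b-t+R)+(t-2a+R)-t=d(1,x)+2R$.

Conversely, apply the proposition to $\pi_+x$ in $S_+$ and to $\pi_-x$ in $S_-$. We obtain expressions \eqref{eq:projections} with new $a\le0$, $b\ge t$ and $u_\pm$. The $u_\pm$ satisfy (2), and (1) implies
\[
2b-t\le d_+(1,\pi_+x),\qquad t-2a\le d_-(1,\pi_-x).
\]
An element of $G$ is determined by its two projections, so \eqref{eq:factor} holds with these new values. Therefore $d(1,x)\le2(b-a)-t+2R\le\rho(1,x)+2R$.
\end{proof}

\section{Scope of the method and questions left open}\label{sec:scope}

\subsection{Geometric actions}
An action is \emph{geometric} if it is a continuous, proper, cocompact, isometric action on a proper geodesic space. Let $\Lambda$ be $\R$ or $\Z$. Let $G=(N_+\times N_-)\rtimes\Lambda$ be a semidirect product of locally compact groups in which $\Lambda$ preserves each $N_\pm$, with projection $h\colon G\to\Lambda$ and inclusion $c\colon\Lambda\to G$. Assume that the topology of $N_\pm$ comes from a proper left-invariant distance, and write $\|u\|$ for the distance from $1$ to $u$. Assume also that for some $A,\lambda>0$,
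\begin{equation}\label{eq:contract}
\|c(\mp r)\,u\,c(\pm r)\|\le Ae^{-\lambda r}\|u\|
\qquad(u\in N_\pm,\ r\in\Lambda,\ r\ge0).
\end{equation}

\begin{theorem}\label{th:actions}
Let such a group $G$ act geometrically on $(X_1,d_1)$ and $(X_2,d_2)$, and let $o_i\in X_i$. There is $\sigma>0$ such that $d_2(po_2,qo_2)-\sigma d_1(po_1,qo_1)$ is bounded for $p,q\in G$.
\end{theorem}

\begin{proof}
First consider a single geometric action on $(X,d)$, with base point $o$, and put $|x|=d(o,xo)$. This function is continuous, proper, symmetric and subadditive. Below, $O(1)$ denotes a quantity bounded in terms of the data above, the action and $o$ only.

Given $x$, choose orbit points near the points at integer times on a geodesic from $o$ to $xo$. This gives a \emph{chain} $1=x_0,\dots,x_k=x$ with
\[
k=\lfloor|x|\rfloor+1,\qquad |x_i^{-1}x_j|\le|i-j|+O(1).
\]
Its steps $x_i^{-1}x_{i+1}$ lie in a fixed compact set. In particular the heights $h_i=h(x_i)$ satisfy $h_{i+1}-h_i=O(1)$.

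\emph{Step 1: normalization.} We use a standard stable norm argument; compare \cite{Bu}. The function $\nu(t)=\min\{|x|:h(x)=t\}$ on $\Lambda$ is even, subadditive and locally bounded, so $\tau=\lim_{t\to\infty}\nu(t)/t$ exists by Fekete's lemma. Let $s,t\ge0$ and let $x$ realize $\nu(s+t)$. Some term of its chain has $h_i=s+O(1)$. With $y=x_i\,c(s-h_i)$ we get
\[
\nu(s)+\nu(t)\le|y|+|y^{-1}x|\le k+O(1)\le\nu(s+t)+O(1).
\]
Iterating, $\nu(nt)/n\le\nu(t)\le\nu(nt)/n+O(1)$ for all integers $n\ge1$. Hence
\[
\tau|t|\le\nu(t)\le\tau|t|+O(1).
\]
By properness $\nu$ is unbounded, so $\tau>0$. Rescale $X$ so that $\tau=1$, and take chains in the rescaled space from now on. Then $|h(x)|\le|x|$ for all $x$.

\emph{Step 2: factorization.} Let $t=h(x)\ge0$. Along a chain for $x$ we have $|h_i-h_j|\le|i-j|+B$, with a constant $B>0$. The function $F(s)=\min_i(h_i+|s-i|)$ is $1$-Lipschitz, and $h_i-B\le F(i)\le h_i$. So $f=F-F(0)$ satisfies $|f(i)-h_i|\le B$. Restrict $f$ to $[0,k]$ and extend it affinely over $[k,k+B]$ so that it ends at $t$. It remains $1$-Lipschitz.

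Let $a_0,b_0$ be the numbers given by Lemma~\ref{lem:circle}, and put $a=\lfloor a_0-B\rfloor$ and $b=\lceil b_0+B\rceil$. Then $a\le h_i\le b$ for all $i$, and
\begin{equation}\label{eq:budget}
a\le0\le t\le b,\qquad 2(b-a)-t\le|x|+O(1).
\end{equation}
Since $|f-h_i|\le B+1$ on $[i,i+1]$, the lemma also gives
\[
\sum_{i<k}e^{-\lambda(b-h_i)}\le\frac{4e^\lambda}{\lambda},\qquad
\sum_{i<k}e^{-\lambda(h_i-a)}\le\frac{4e^\lambda}{\lambda}.
\]
Write $x_i^{-1}x_{i+1}=v_i^+v_i^-c(h_{i+1}-h_i)$, where $v_i^\pm\in N_\pm$ and $\|v_i^\pm\|=O(1)$. Multiplying the steps shows that \eqref{eq:factor} holds with
\[
u_+=\prod_{i=0}^{k-1}c(h_i-b)\,v_i^+\,c(b-h_i),\qquad
u_-=\prod_{i=0}^{k-1}c(h_i-a)\,v_i^-\,c(a-h_i).
\]
By \eqref{eq:contract} and the two sums, $\|u_\pm\|=O(1)$. So $u_+$ and $u_-$ lie in a fixed compact set.

\emph{Step 3: vertical lines.} Let $t\ge0$ and apply Step 2 to an element $x$ realizing $\nu(t)$. As $|x|\le t+O(1)$, \eqref{eq:budget} forces $a=O(1)$ and $b=t+O(1)$. Solving \eqref{eq:factor} for $c(b-a)$ then gives $|c(t)|\le t+O(1)$. By symmetry, $|c(t)|\le|t|+O(1)$ for all $t\in\Lambda$.

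Now rescale both $X_1$ and $X_2$ as in Step 1, and let $t=h(x)\ge0$. Factor $x$ by Step 2 for $X_1$, and measure the factors in $X_2$ using Step 3. This gives
\[
d_2(o_2,xo_2)\le2(b-a)-t+C\le d_1(o_1,xo_1)+C',
\]
with $C,C'$ independent of $x$. We conclude as in Section~\ref{sec:main}, by taking $x=p^{-1}q$ or $q^{-1}p$ and exchanging the two actions.
\end{proof}

\subsection{Final questions}
The three questions of \cite[\S6.3]{LPX} ask whether the conclusion of Theorem~\ref{th:actions} holds for three families of groups.

The second question concerns the locally compact group containing the lamplighter group $\Z/m\Z\wr\Z$ as a lattice. We read this as $(\mathbb K\times\mathbb K)\rtimes\Z$, where $\mathbb K=(\Z/m\Z)(\!(z)\!)$ and the generator acts by $(z^{-1},z)$. The third concerns $(N\times\mathbb Q_m)\rtimes\Z$, where the generator contracts the connected nilpotent Lie group $N$ and multiplies $\mathbb Q_m$ by $m$. In both cases \eqref{eq:contract} holds, for the $z$-adic distance and for the sum of a Riemannian and the $m$-adic distance respectively. So both answers are positive.

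The first question concerns all completely solvable Lie groups with $H^1(G,\R)=\R$. By Lemma~\ref{lem:contraction}, Theorem~\ref{th:actions} covers Heintze and Sol-type groups, but we do not settle the general case. Our argument uses the commutation of $N_+$ with $N_-$ to separate the two horizontal motions, so it does not decide the following instance.

\begin{question}
Let $\mathfrak n$ be the Heisenberg algebra, with basis $X,Y,Z$ and $[X,Y]=Z$, and let $D=\operatorname{diag}(2,-1,1)$. On the simply connected group with Lie algebra $\mathfrak n\rtimes_D\R$, is the identity a rough similarity between any two left-invariant Riemannian distances?
\end{question}

\end{document}
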